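\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{it}{}{}{\itshape}{}{\bfseries}{:}{ }{}
\newtheoremstyle{up}{}{}{}{}{\bfseries}{:}{ }{}
\theoremstyle{it}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{up}
\newtheorem{note}[theorem]{Note}
\newcommand\R{\mathbb R}
\newcommand\dd{\,\mathrm d}
\newcommand\Hm{H_{\Omega,m}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{The Hardy-Rellich Inequality for Polyharmonic Operators without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Owen's Hardy-Rellich inequality for the Dirichlet polyharmonic operator $(-\Delta)^m$ is strengthened by a factor which grows exponentially with $m$. It follows that his sharp inequality for convex regions holds, for all sufficiently large $m$, in every bounded region of class $C^2$, and even of class $C^{1,\alpha}$ with $\alpha>1/3$. In mean convex regions it holds for every $m$. There is a bounded $C^1$ region in which it fails for every $m$.
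\end{abstract}

\section{Introduction}

The inequalities of Hardy and Rellich on the half-line are the cases $m=1,2$ of Birman's inequality
\[
\int_0^\infty|g^{(m)}|^2\dd t\ge A_m\int_0^\infty\frac{|g|^2}{t^{2m}}\dd t,
\qquad A_m=\prod_{j=1}^m(j-\tfrac12)^2,
\]
where $g\in C_c^\infty((0,\infty))$. We ask in which regions of $\R^N$ the constant $A_m$ survives when $t$ is replaced by the distance to the boundary. By a region we mean a non-empty open set $\Omega\ne\R^N$.

\begin{definition}
For $m\in\mathbb N$ and $f\in C_c^\infty(\Omega)$ put
\[
Q_m(f)=\int_{\R^N}|\xi|^{2m}|\hat f(\xi)|^2\dd\xi=\int_\Omega|D^mf|^2,
\]
where $D^mf$ is the tensor of all derivatives of order $m$. The closure of $Q_m$ defines the Dirichlet polyharmonic operator $\Hm$. We write $\Hm\ge V$ if $Q_m(f)\ge\int V|f|^2$ for all $f\in C_c^\infty(\Omega)$.
\end{definition}

\begin{definition}
Let $d(x)$ be the distance from $x$ to $\R^N\setminus\Omega$, and let $R=\sup d$ be the inradius. With $\mathrm d\omega$ the normalized measure on $S^{N-1}$, put
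\begin{gather*}
d_\omega(x)=\inf\{|s|:x+s\omega\notin\Omega\},\qquad
a_m(x)^{-2m}=\int_{S^{N-1}}d_\omega(x)^{-2m}\dd\omega,\\
c_{m,N}=\int_{S^{N-1}}\omega_1^{2m}\dd\omega=\prod_{j=1}^m\frac{2j-1}{N+2j-2}.
\end{gather*}
\end{definition}

Extending a theorem of Davies~\cite{Da} for $m=1$, Owen~\cite{Ow} proves that
\begin{equation}\label{owen}
\Hm\ge\frac{A_m}{c_{m,N}\,a_m^{2m}}
\end{equation}
in every region. He deduces that in convex regions
\begin{equation}\label{sharp}
\Hm\ge\frac{A_m}{d^{2m}},
\end{equation}
and shows that $A_m$ is optimal in a half-space. By rescaling about a boundary point, it cannot be increased in any $C^1$ region.

For convex regions, remainder terms were added to~\eqref{sharp} by Barbatis and Tertikas~\cite{BT} and by Barbatis~\cite{Ba}. For $m=1$, inequality~\eqref{sharp} holds in weakly mean convex regions, that is when $\Delta d\le0$~\cite{BFT,LLL}. It also holds for $m=1$ in regions touched from outside by balls which are large compared with $R$~\cite{Av1}. For higher orders, Avkhadiev~\cite{Av3} finds the sharp constant for plane regions which are close to convex, and a related second order inequality for mean convex regions appears in~\cite{CR}. The validity of~\eqref{sharp} and of its sharp logarithmic improvement in mean convex regions is posed as an open question in~\cite[Problem 3]{Ba2}.

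We show that for large $m$ the region need not be close to convex at all. In Theorem~\ref{general} we prove that for every region and every $\ell>0$
\begin{equation}\label{new}
\Hm\ge\frac{A_m}{c_{m,N}}\left[\frac1{a_m^{2m}}\exp\Big(\frac{m\min(d,\ell)}{40\ell}\Big)-\frac1{\ell^{2m}}\right],
\end{equation}
of which~\eqref{owen} is the limit $\ell\to\infty$. The exponential factor can be used to pay for negative curvature of the boundary. Suppose that $R<\infty$ and that $\Delta d\le h$ for some constant $h\ge0$, as is the case in every bounded $C^2$ region. Theorem~\ref{main} states that
\begin{equation}\label{gain}
\Hm\ge\frac{A_m}{d^{2m}}\exp\Big(\frac{(\kappa-hR)d}{R}\Big)
\quad\text{whenever}\quad
\kappa:=\max\Big(\frac12,\frac m{100N}\Big)\ge hR.
\end{equation}
Thus~\eqref{sharp} holds for all $m\ge100NhR$. Corollary~\ref{series}, which concerns $h=0$, answers the question from~\cite{Ba2}. In Section~\ref{sec:holder} we dispense with curvature, and prove~\eqref{sharp} for large $m$ in bounded $C^{1,\alpha}$ regions with $\alpha>1/3$.

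Sections~\ref{sec:order} and~\ref{sec:c1} show that restrictions on both the order and the smoothness are needed. Inequality~\eqref{sharp} can fail when $m$ is a small multiple of $\sqrt{hR}$, and in a $C^1$ region it can fail for every $m$. We do not determine where between $\sqrt{hR}$ and $hR$ the true threshold lies, nor what happens for $0<\alpha\le1/3$.

\section{The Improved Operator Inequality}

We begin with two one dimensional inequalities in which no condition is imposed at the right endpoint. In both, $g\in C^\infty([0,L])$ vanishes near $0$.

If a function on $(0,\infty)$ is written as $g(t)=t^{m-1/2}v(\sigma)$ with $\sigma=\log t$, then $g^{(m)}=t^{-1/2}\prod_{j=1}^m(\partial_\sigma+j-\frac12)v$. Hence for $v\in W^{m,2}(\R)$
\begin{equation}\label{mellin}
\int_0^\infty\frac{|g|^2}{t^{2m}}=\int_\R|v|^2,\qquad
\int_0^\infty|g^{(m)}|^2=\int_\R\Pi\,|\hat v|^2,
\end{equation}
where $\Pi(\tau)=\prod_{j=1}^m(\tau^2+(j-\frac12)^2)$. Define $\beta_m\ge1$ by $\beta_m^2=\sum_{j=1}^m(2j-1)^{-2}$, so that $\Pi(\tau)\ge A_m(1+4\beta_m^2\tau^2)$.

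\begin{lemma}\label{free}
Let $\psi\in C^1((0,T])$ satisfy $0\le\psi\le1$, and put $w=1+2\beta_mt\psi'-\psi^2$. Then
\[
\int_0^L|g^{(m)}|^2\dd t\ge A_m\int_0^{\min(L,T)}\frac{w|g|^2}{t^{2m}}\dd t.
\]
\end{lemma}

\begin{proof}
We may assume that $L\le T$. Continue $g$ beyond $L$ by its Taylor polynomial of degree $m-1$. Then $v\in W^{m,2}(\R)$, and by~\eqref{mellin} the left side is at least $A_m\int(|v|^2+4\beta_m^2|v'|^2)\dd\sigma$. Use
\begin{align*}
|v|^2+4\beta_m^2|v'|^2&\ge-2\beta_m(|v|^2)'&&\text{for }\sigma>\log L,\\
4\beta_m^2|v'|^2&\ge-2\beta_m\psi(e^\sigma)(|v|^2)'-\psi(e^\sigma)^2|v|^2&&\text{for }\sigma<\log L,
\end{align*}
and integrate by parts. The boundary terms add up to $2\beta_m(1-\psi(L))|v(\log L)|^2$, which is non-negative.
\end{proof}

\begin{lemma}\label{expo}
Let $b\in\R$, and let $P$ be a monic polynomial of degree $m$ all of whose roots have real part $-b$. Then
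\[
\int_0^L|P(\partial_t)g|^2\dd t\ge A_m\int_0^L\frac{e^{2bt}}{M(2bt)}\frac{|g|^2}{t^{2m}}\dd t,
\]
where
\[
M(z)=\frac{A_m^{1/2}}{(m-1)!}\int_0^1e^{zs}s^{-1/2}(1-s)^{m-1}\dd s.
\]
Moreover $M(z)\le2^{|z|/m}$ for $z\le m/2$.
\end{lemma}

\begin{proof}
Put $k(t)=t^{m-1}e^{-bt}/(m-1)!$ and $p(s)=s^{-1/2}e^{bs}$. Inverting the linear factors of $P$ one at a time gives $|g(t)|\le\int_0^tk(t-s)|P(\partial)g(s)|\dd s$. Since $A_m^{1/2}=\Gamma(m+\frac12)/\Gamma(\frac12)$,
\begin{align*}
\int_0^tk(t-s)p(s)\dd s&=A_m^{-1/2}t^{m-1/2}e^{-bt}M(2bt),\\
\int_s^\infty k(t-s)t^{-m-1/2}e^{bt}\dd t&=A_m^{-1/2}p(s).
\end{align*}
By the Schwarz inequality and the first identity,
\[
\frac{A_me^{2bt}|g(t)|^2}{M(2bt)t^{2m}}\le A_m^{1/2}t^{-m-1/2}e^{bt}\int_0^tk(t-s)\frac{|P(\partial)g(s)|^2}{p(s)}\dd s.
\]
Now integrate in $t$ and use the second identity. Finally $M(z)\le M(0)=1$ for $z\le0$, while for $0\le z\le m/2$
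\[
M(z)=\sum_{j\ge0}\frac{(1/2)_j}{(m+1/2)_j}\frac{z^j}{j!}\le(1-z/m)^{-1/2}\le2^{z/m}.\qedhere
\]
\end{proof}

We shall apply Lemma~\ref{expo} in a direction which varies from point to point. This requires a single energy density which controls every direction, and whose integral exceeds $Q_m$ only by a term of order zero. The operators $\partial_j+\mu\gamma_j$ below are familiar from Friedrich's estimate for the Dirac operator~\cite{Fr}. Their products would create unwanted terms of intermediate order, so we mainly use a second order substitute.

\begin{lemma}\label{cliff}
Let $\mu>0$ and $m=2n+\iota\ge2$, where $\iota\in\{0,1\}$. Put
\[
P_\pm(\lambda)=(\lambda^2\pm2\mu\lambda+3N\mu^2)^n(\lambda\pm\mu)^\iota,
\]
so that the roots of $P_\pm$ have real part $\mp\mu$. Then for $f\in C_c^\infty(\R^N)$
\[
\int_{\R^N}\max_{|\nu|=1}\frac{|P_+(\partial_\nu)f|^2+|P_-(\partial_\nu)f|^2}2\le Q_m(f)+(3N\mu)^{2m}\|f\|_2^2.
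\]
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_N$ be Hermitian matrices of trace zero with $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}I$. Normalize the Hilbert-Schmidt norm so that $\|I\|=1$. Define
\[
S_j=\partial_j+\mu\gamma_j,\qquad
S_{jk}=\partial_j\partial_k+\mu(\gamma_j\partial_k+\gamma_k\partial_j)+3N\mu^2\delta_{jk}.
\]
For $J\in\{1,\dots,N\}^m$ let $S_J=S_{j_1j_2}S_{j_3j_4}\cdots$, ending with $S_{j_m}$ if $m$ is odd, and put $E=\sum_J\|S_J(fI)\|^2$.

For a unit vector $\nu$ the matrix $\gamma(\nu)=\sum\nu_j\gamma_j$ has eigenvalues $\pm1$ with equal multiplicities, and
\[
\sum_J\nu_{j_1}\cdots\nu_{j_m}S_J=(\partial_\nu^2+2\mu\gamma(\nu)\partial_\nu+3N\mu^2)^n(\partial_\nu+\mu\gamma(\nu))^\iota.
\]
By the Schwarz inequality the integrand in the lemma is therefore at most $E$.

The symbols $s_j$, $s_{jk}$ of $S_j$, $S_{jk}$ satisfy
\[
s_j^*s_j=\xi_j^2+\mu^2,\qquad
s_{jk}^*s_{jk}=(3N\mu^2\delta_{jk}-\xi_j\xi_k)^2+\mu^2(\xi_j^2+\xi_k^2+2\delta_{jk}\xi_j\xi_k).
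\]
These are scalars, so $\int E=\int q_2^nq_1^\iota|\hat f|^2$, where
\[
q_1=|\xi|^2+N\mu^2,\qquad q_2=|\xi|^4-(4N-2)\mu^2|\xi|^2+9N^3\mu^4.
\]
With $\Lambda=\max(|\xi|,3N\mu)$ we have $q_2\le\Lambda^2(\Lambda^2-N\mu^2)$. This is immediate for $|\xi|\ge3N\mu$ and for $\xi=0$, and follows in between because $q_2$ is convex in $|\xi|^2$. Also $q_1\le\Lambda^2+N\mu^2$. As $n\ge1$,
\[
q_2^nq_1^\iota\le\Lambda^{2m}\le|\xi|^{2m}+(3N\mu)^{2m}.\qedhere
\]
\end{proof}

Let $\Omega'\subseteq\Omega$ be the set, of full measure, on which $d$ is differentiable, and write $\nu=\nabla d$ there. A point $x\in\Omega'$ has the unique nearest boundary point $x-d(x)\nu(x)$. For $0\le s<d(x)$ the point $\pi_sx=x-s\nu(x)$ lies in $\Omega'$, with $d(\pi_sx)=d(x)-s$ and $\nu(\pi_sx)=\nu(x)$. The condition $\Delta d\le h$ is always meant in the sense of distributions in $\Omega$, with a constant $h\ge0$.

\begin{lemma}\label{transfer}
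Suppose that $\Delta d\le h$. Let $F$ be a bounded real Borel function on $\Omega'$ which vanishes outside a compact subset of $\Omega$. If, for every $x\in\Omega'$,
\[
\lim_{s\downarrow0}F(\pi_sx)=F(x)\quad\text{and}\quad G(x):=\int_0^{d(x)}F(\pi_sx)\dd s\ge0,
\]
then $\int_\Omega Fe^{-hd}\ge0$.
\end{lemma}

\begin{proof}
We first show that for $r>0$ and Borel $\phi\ge0$
\begin{equation}\label{contract}
\int_{\{d>r\}}\phi\circ\pi_r\le e^{hr}\int_\Omega\phi.
\end{equation}
Let $K\subseteq\{d>r\}$ be compact, and let $K'\subseteq\Omega$ be its closed $r$-neighbourhood. Let $d^\eps$ be a mollification of $d$ and $\Phi^\eps_s$ the flow of $-\nabla d^\eps$. For small $\eps$ and $0\le s\le r$, this flow maps $K$ into $K'$ with Jacobian at least $e^{-hs}$, so
\begin{equation}\label{flow}
\int_K\phi\circ\Phi_s^\eps\le e^{hs}\int_{K'}\phi.
\end{equation}
Applying this to $1-|\nabla d^\eps|^2$, which is non-negative and tends to zero in $L^1(K')$, we find that
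\[
r-d^\eps+d^\eps\circ\Phi_r^\eps=\int_0^r(1-|\nabla d^\eps|^2)\circ\Phi_s^\eps\dd s
\]
tends to zero in $L^1(K)$, and so almost everywhere along a subsequence. If $x\in\Omega'$ is a point of convergence, any limit point $z$ of $\Phi_r^\eps x$ has $|z-x|\le r$ and $d(z)=d(x)-r$. This forces $z=\pi_rx$. Thus~\eqref{flow} and Fatou's lemma give~\eqref{contract} for continuous $\phi$, and hence for Borel $\phi$.

We may assume that $h>0$, since the case $h=0$ follows in the limit. The function $G$ is bounded, and $|x|\le d(x)+C$ wherever $G(x)\ne0$. Hence $\phi=Ge^{-hd}$ is integrable, and~\eqref{contract} gives
\[
0\le\int_\Omega Ge^{-hd}-\int_{\{d>r\}}(G\circ\pi_r)e^{-hd}
=\int_\Omega e^{-hd}\int_0^{\min(r,d)}F(\pi_sx)\dd s\dd x.
\]
Divide by $r$ and let $r\to0$.
\end{proof}

For $f\in C_c^\infty(\Omega)$ take $F=|\partial_\nu^mf|^2-A_mw(d)d^{-2m}|f|^2\,1_{\{d\le T\}}$. Here and below the direction $\nu=\nu(x)$ is held fixed while differentiating. Lemma~\ref{free} says that $G\ge0$. Since $|\partial_\nu^mf|\le|D^mf|$ and $e^{-hd}\le1$, we obtain
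\begin{equation}\label{wineq}
\Hm\ge A_m\,w(d)\,d^{-2m}e^{-hd}\,1_{\{d\le T\}}.
\end{equation}
In particular $\psi=\alpha(t/T)^\alpha$, with $0<\alpha\le1$, gives
\begin{equation}\label{power}
\Hm\ge A_m\big(1+\alpha^2(d/T)^\alpha\big)d^{-2m}e^{-hd}\,1_{\{d\le T\}}.
\end{equation}

\begin{theorem}\label{curv}
If $\Delta d\le h$, then for every $m\ge1$ and $\ell>0$
\[
\Hm\ge A_m\left[\frac1{d^{2m}}\exp\Big(\frac{m\min(d,\ell)}{40N\ell}-hd\Big)-\frac1{\ell^{2m}}\right].
\]
\end{theorem}

\begin{proof}
Call the first term in the bracket $V$. Where $d>2\ell$ we have $V\le(e^{1/40}/4)^m\ell^{-2m}\le\frac12\ell^{-2m}$. It is therefore enough to prove that
\begin{equation}\label{enough}
\Hm+\tfrac12A_m\ell^{-2m}\ge A_mV\,1_{\{d\le2\ell\}}.
\end{equation}
For $m\le16$ this follows from~\eqref{power} with $\alpha=1$ and $T=2\ell$, because $1+x/2\ge e^{2x/5}$ on $[0,1]$.

Let $m>16$ and $\mu=m/(9N\ell)$. For $t\le2\ell$ the number $y=\mu t$ is at most $m/4$, so $M(\pm2y)\le e^{y/10}$. Apply Lemma~\ref{free} with $T=1/\mu$ and $\psi=y$, and Lemma~\ref{expo} with the polynomials $P_\pm$. This gives
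\[
\int_0^L\Big(\tfrac12|g^{(m)}|^2+\tfrac14\sum_\pm|P_\pm(\partial)g|^2\Big)\ge A_m\int_0^{\min(L,2\ell)}\Psi(\mu t)\frac{|g|^2}{t^{2m}},
\]
where
\[
\Psi(y)=\tfrac12(1+y)1_{\{y\le1\}}+\tfrac12e^{-y/10}\cosh2y.
\]
For $y\le1$ we have $\Psi\ge\frac12(2^y+e^{-y/10})\ge e^{y/4}$, by the arithmetic-geometric mean inequality. For $y>1$ we have $\Psi\ge\frac14e^{19y/10}\ge e^{y/4}$. Hence Lemma~\ref{transfer} applies to
\[
F=\tfrac12|\partial_\nu^mf|^2+\tfrac14\sum_\pm|P_\pm(\partial_\nu)f|^2-A_me^{\mu d/4}d^{-2m}|f|^2\,1_{\{d\le2\ell\}}.
\]
Together with Lemma~\ref{cliff} it yields
\[
Q_m(f)+\tfrac12\Big(\frac m{3\ell}\Big)^{2m}\|f\|_2^2\ge A_m\int_{\{d\le2\ell\}}e^{(\mu/4-h)d}\frac{|f|^2}{d^{2m}}.
\]
Since $\log(j-\frac12)\ge\int_{j-1}^j\log t\dd t$, we have $A_m\ge(m/e)^{2m}$. As $\mu/4\ge m/(40N\ell)$, inequality~\eqref{enough} follows.
\end{proof}

\begin{theorem}\label{general}
Inequality~\eqref{new} holds for every region $\Omega$, every $m\ge1$ and every $\ell>0$.
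\end{theorem}

\begin{proof}
We average over directions as in~\cite{Da,Ow,Ba}. A line with direction $\omega$ meets $\Omega$ in an open set whose distance function is $d_\omega$. This function is concave on each component, so Theorem~\ref{curv} applies on the line with $N=1$ and $h=0$. If the whole line lies in $\Omega$, then $d_\omega=\infty$ and the conclusion is trivial. Integrating over parallel lines and using $d_\omega\ge d$,
\[
\|\partial_\omega^mf\|_2^2\ge A_m\int_\Omega\left[\frac1{d_\omega^{2m}}\exp\Big(\frac{m\min(d,\ell)}{40\ell}\Big)-\frac1{\ell^{2m}}\right]|f|^2.
\]
By Plancherel's theorem the mean of the left side over $\omega$ is $c_{m,N}Q_m(f)$.
\end{proof}

\section{Implications of a Lower Bound on the Mean Curvature}

\begin{examples}
The condition $\Delta d\le h$ holds in each of the following cases:
\begin{enumerate}
\item Every boundary point lies on the boundary of an open ball of radius $r$ disjoint from $\Omega$, and $h=(N-1)/r$.
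\item $\Omega$ is bounded and of class $C^2$, and its principal curvatures, taken to be positive for a ball, satisfy $\sum k_i\ge-h$.
\end{enumerate}
\end{examples}

\begin{proof}
In the first case $d$ is the infimum of the functions $|x-c|-r$, where $c$ runs over the centres of the balls. Each has Laplacian at most $h$ in $\Omega$, and this property passes to a continuous infimum. In the second case $d$ is locally semiconcave, so the singular part of $\Delta d$ is non-positive. The absolutely continuous part is $-\sum k_i/(1-k_id)\le-\sum k_i$. See~\cite{LLL,Ps}.
\end{proof}

\begin{theorem}\label{main}
If $\Delta d\le h$ and $R<\infty$, then~\eqref{gain} holds. In particular~\eqref{sharp} holds for all $m\ge100NhR$, and for all $m\ge1$ if $hR\le1/2$.
\end{theorem}

\begin{proof}
If $m\le50N$ then $\kappa=1/2$. Use~\eqref{power} with $\alpha=1$ and $T=R$, together with $1+x\ge e^{x/2}$ on $[0,1]$.

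If $m>50N$, put $\delta=\kappa/R-h\ge0$ and take $\ell=2R$ in Theorem~\ref{curv}. The bracket there, multiplied by $d^{2m}$, equals
\[
\exp\Big(\delta d+\frac{md}{400NR}\Big)-\Big(\frac d{2R}\Big)^{2m}
\ge e^{\delta d}+\frac d{8R}-\frac d{4^mR}\ge e^{\delta d}.\qedhere
\]
\end{proof}

\begin{note}
The right side of~\eqref{gain} decreases with $d$, so
\[
\min\operatorname{Spec}(\Hm)\ge e^{\kappa-hR}A_mR^{-2m}.
\]
For convex regions this improves the bound $A_mR^{-2m}$ of~\cite{Ow} by a factor exponential in $m$.
\end{note}

For $0<t\le1$ let $X_1(t)=(1-\log t)^{-1}$, $X_{i+1}=X_1\circ X_i$ and $Y_i=X_1\cdots X_i$. For convex regions the next inequality is proved in~\cite{Ba}, where the coefficient $A_m\beta_m^2$ is shown to be optimal. The leading term alone can also be obtained by iterating first order Hardy inequalities; compare~\cite{Av2,CR}.

\begin{corollary}\label{series}
If $\Delta d\le0$ then~\eqref{sharp} holds for every $m\ge1$. If in addition $R<\infty$, then
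\[
\Hm\ge\frac{A_m}{d^{2m}}\left[1+\beta_m^2\sum_{i=1}^\infty Y_i\Big(\frac d{e^3R}\Big)^2\right].
\]
\end{corollary}

\begin{proof}
For the first statement let $T\to\infty$ in~\eqref{power}. For the second we use the function $\eta=Y_1+\dots+Y_n$ of~\cite{BFT2}. From $tY_i'=Y_i(Y_1+\dots+Y_i)$ we get $2t\eta'-\eta^2=\sum_{i\le n}Y_i^2$.

Let $t\le e^{-3}$ and $u_i=-\log X_i(t)$. Then $u_1\ge1$ and $u_{i+1}=\log(1+u_i)\ge2u_i/(2+u_i)$, so $u_i\ge2/(i+1)$. It follows that $Y_i\le9X_1/(i+2)^2$. Since $\beta_m\le\pi/\sqrt8$ and $\sum_{k\ge3}k^{-2}<2/5$, we have $\beta_m\eta\le4X_1\le1$. Now take $T=R$ and $\psi(t)=\beta_m\eta(t/(e^3R))$ in~\eqref{wineq}, and let $n\to\infty$.
\end{proof}

\section{Regions with a H\"older Continuous Normal}\label{sec:holder}

From now on $N\ge2$, except in Note~\ref{rate}. In a $C^{1,\alpha}$ region $\Delta d$ need not be bounded above, so we return to the pseudodistance.

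\begin{definition}
Let $0<\alpha\le1$. We say that $\Omega$ has external $\alpha$-caps if there are $K,r>0$ with the following property. Each $x\in\Omega$ has a nearest boundary point $y$ such that, in Cartesian coordinates $(z',z_N)$ with $y=0$ and $x=(0,d(x))$, the set
\[
\{z:K|z'|^{1+\alpha}\le-z_N\le r\}
\]
is disjoint from $\Omega$.
\end{definition}

Every bounded region of class $C^{1,\alpha}$ has external $\alpha$-caps.

\begin{theorem}
Suppose that $R<\infty$ and that $\Omega$ has external $\alpha$-caps, where $\alpha>1/3$. Then there is $m_0=m_0(N,\alpha,K,r,R)$ such that~\eqref{sharp} holds for all $m\ge m_0$.
\end{theorem}

\begin{proof}
The positive constants $c$, $C$ will depend only on $N,\alpha,K,r,R$. Let $m>80$ and $\ell=2R$. On each line with direction $\omega$, take the mean of Theorem~\ref{curv} and of inequality~\eqref{power} with $T=80\ell/m$. In terms of $s=m\min(d_\omega,\ell)/(80\ell)$, the coefficient of $A_md_\omega^{-2m}$ is
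\[
\tfrac12e^{2s}+\tfrac12(1+\alpha^2s^\alpha)1_{\{s\le1\}}\ge\exp(\alpha^2s^\alpha/4).
\]
The proof of Theorem~\ref{general} therefore gives
\begin{equation}\label{hold}
\Hm\ge\frac{A_m}{c_{m,N}}\left[\frac{\exp(c(md)^\alpha)}{a_m^{2m}}-\frac1{(2R)^{2m}}\right].
\end{equation}

Fix $x\in\Omega$, and let $\theta\in[0,\pi/2]$ be the angle between the line $\R\omega$ and the $z_N$-axis. Put
\[
\eta=Kd^\alpha(2\tan\theta)^{1+\alpha},\qquad\eta_0=\min(1,r/R).
\]
If $\eta\le\eta_0$, the point of $x+\R\omega$ with $z_N=-\eta d$ has $|z'|\le2d\tan\theta$, and so lies in the cap. Thus $d_\omega\le e^\eta d/\cos\theta$ for these directions.

Let $\langle\cdot\rangle$ denote the mean with respect to the probability measure $c_{m,N}^{-1}\cos^{2m}\theta\dd\omega$. The function $(1-\eta/\eta_0)_+e^{-2m\eta}$ is convex in $\eta$, so by Jensen's inequality
\[
\frac{d^{2m}}{c_{m,N}a_m^{2m}}\ge\big\langle(1-\eta/\eta_0)_+e^{-2m\eta}\big\rangle\ge(1-\langle\eta\rangle/\eta_0)_+e^{-2m\langle\eta\rangle}.
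\]
Now $\langle\tan^2\theta\rangle=c_{m-1,N}/c_{m,N}-1=(N-1)/(2m-1)$, whence $\langle\eta\rangle\le Cd^\alpha m^{-(1+\alpha)/2}$. For large $m$ it follows that, uniformly in $x$,
\[
\frac{d^{2m}}{c_{m,N}a_m^{2m}}\ge e^{-3m\langle\eta\rangle}\ge\exp\big(-Cm^{(1-3\alpha)/2}(md)^\alpha\big).
\]
We have $\alpha>1/3$ and $c_{m,N}^{-1}\le(m+1)^{N-1}$. So for large $m$ the right side of~\eqref{hold} is at least
\[
\frac{A_m}{d^{2m}}\Big[1+\frac c2(md)^\alpha-(m+1)^{N-1}4^{-m}(d/R)^\alpha\Big]\ge\frac{A_m}{d^{2m}}.\qedhere
\]
\end{proof}

\section{Lower Bound on the Order}\label{sec:order}

For $g\in C_c^\infty((0,\infty))$ and a fixed $\delta>0$ put
\[
(\mathcal Ig)(t)=t^{2m-1}g(1/t),\qquad(\mathcal Tg)(t)=g(t-\delta).
\]
The inversion $\mathcal I$ replaces $v(\sigma)$ by $v(-\sigma)$ in~\eqref{mellin}, so both maps preserve $\int|g^{(m)}|^2$. Under $\mathcal I$ the measure $|g|^2t^{-2m}\dd t$ is transported by $t\mapsto1/t$. Under $\mathcal T$ it is multiplied by $(1+\delta/t)^{-2m}$ and then translated.

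\begin{theorem}
There is an absolute constant $C$ such that, for every $m\ge1$, inequality~\eqref{sharp} fails in some region with $\Delta d\le h$ and $hR\le Cm^2$.
\end{theorem}

\begin{proof}
Note that $\Pi(\tau)\le A_m\cosh\pi\tau$. Fix a Schwartz function $v$ with $\|v\|_2^2=1.02$ such that $\cosh\pi\tau\le1.05$ on the support of $\hat v$. Fix $T>1$ with $\int_{|\sigma|\le\log T}|v|^2\ge1$. Neither depends on $m$. Cutting $v$ off sufficiently far away, we obtain $g\in C_c^\infty((0,\infty))$ with
\[
\int|g^{(m)}|^2\le1.1A_m,\qquad\int_{1/T}^T|g|^2t^{-2m}\ge1.
\]
Let $\delta=1/(60mT)$ and $G=\mathcal T\mathcal I\mathcal Tg$. Then $G$ is supported in $(\delta,\delta+1/\delta)$, and
\begin{equation}\label{G}
B:=\int|G|^2t^{-2m}\ge e^{-6m\delta T}>0.9,\qquad\int|G^{(m)}|^2<\tfrac43A_mB.
\end{equation}

Let $\Omega$ be the plane annulus $\delta<|x|<\delta+1/\delta$. Here $h=1/\delta$ and $R=1/(2\delta)$, so $hR=1800T^2m^2$. Write $G(t)=t^{m-1/2}V(\log t)$. In polar coordinates put $f=r^{m-1}V(\log r)e^{ik\theta}$, where $k\in\{0,1\}$ and $m-k$ is odd. We have $Q_m(f)=\|(\partial_1+i\partial_2)^mf\|_2^2$, and $\partial_1+i\partial_2$ maps $r^\lambda e^{ik\theta}$ to $(\lambda-k)r^{\lambda-1}e^{i(k+1)\theta}$. Hence
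\[
Q_m(f)=2\pi\int\Sigma\,|\hat V|^2,\qquad\Sigma(\tau)=\tau^2\prod_{j=2}^m\big(\tau^2+4\lfloor j/2\rfloor^2\big).
\]
Compare the factors $j=2n,2n+1$ with those of $\Pi$, using
\[
\big(\tau^2+(2n-\tfrac12)^2\big)\big(\tau^2+(2n+\tfrac12)^2\big)\ge\Big(1-\frac1{16n^2}\Big)^2(\tau^2+4n^2)^2.
\]
An unpaired last factor costs at most $16/9$, and $\prod_n(1-1/(16n^2))^{-2}=\pi^2/8$. Therefore
\[
\Sigma\le\frac{3\tau^2}{\tau^2+1/4}\,\Pi\le3(\Pi-A_m).
\]
By~\eqref{mellin} and~\eqref{G},
\[
Q_m(f)<2\pi A_mB=A_m\int_\Omega\frac{|f|^2}{|x|^{2m}}\le A_m\int_\Omega\frac{|f|^2}{d^{2m}}.
\]
For $N>2$ take $\Omega\times\R^{N-2}$, and multiply $f$ by a slowly varying cutoff function of the new variables.
\end{proof}

\begin{note}\label{rate}
The exponent $\kappa$ in~\eqref{gain} has the correct order in $m$. Let $\Omega=(0,2R)$ and $\delta=1/(2R)$. Take $v(\sigma)=\phi(\sigma/L)$, where $\phi\in C_c^\infty(\R)$ equals $1$ near $0$, and put $G=\mathcal I\mathcal Tg$. Then
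\[
Q_m(G)-A_m\int_\Omega\frac{|G|^2}{d^{2m}}\Big(1-\frac d{2R}\Big)^{-2m}=O(1/L),
\]
while $G$ converges locally uniformly to a positive function as $L\to\infty$. Since $(1-d/(2R))^{-1}<2^{d/R}$ for $0<d<R$, inequality~\eqref{gain} is false with $\kappa=m\log4$ and $h=0$.
\end{note}

\section{Failure of the Inequality in a $C^1$ Region}\label{sec:c1}

\begin{theorem}
There is a bounded connected region of class $C^1$ in $\R^N$ in which~\eqref{sharp} fails for every $m\ge1$.
\end{theorem}

\begin{proof}
We first fix $m$, on which the constants $C$ may depend, and consider the plane region $\{y>\eps\cos x\}$ for small $|\eps|$. Let $\chi$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Define a coordinate $t>0$ by $y=t+\eps\chi(t)\cos x$. Let $\phi\in C_c^\infty(\R)$ be real and equal to $1$ on $[-1,1]$. For $L\ge1$ put
\[
v(\sigma)=\phi(\sigma/L),\qquad u=t^{m-1/2}v(\log t),
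\]
\[
E(\eps)=\frac1{2\pi}\int_0^{2\pi}\!\!\int_{\eps\cos x}^\infty\Big(|D^mu|^2-A_m\frac{u^2}{d^{2m}}\Big)\dd y\dd x.
\]
By~\eqref{mellin}, $E(0)\le C/L$. We estimate $E(\eps)-E(0)$ in two parts.

For $0\le t\le1$ the function $d/t$ is positive and smooth in $(x,t,\eps)$, and equals $1/|\nabla t|$ at $t=0$. By the chain rule
\[
D^mu=t^{-1/2}\sum_{j=0}^mB_j(x,t,\eps)\,v^{(j)}(\log t),
\]
where the tensors $B_j$ are smooth up to $t=0$, and $B_0=A_m^{1/2}(\nabla t)^{\otimes m}$ at $t=0$. The contribution of $t\le1$ to $E(\eps)$ thus has the form
\[
\sum_{j,k}\int_0^1e_{jk}(t,\eps)\,v^{(j)}(\log t)\,v^{(k)}(\log t)\frac{\mathrm dt}t,
\]
where the $e_{jk}$ are smooth and independent of $L$, and $e_{00}(0,\eps)=0$. The substitution $x\mapsto x+\pi$ shows that they are even in $\eps$. So $|e_{jk}(t,\eps)-e_{jk}(t,0)|$ is at most $C\eps^2$, and at most $Ct\eps^2$ if $j=k=0$. Also $\int|v^{(j)}v^{(k)}|\dd\sigma\le C$ for $j+k\ge1$. This part of $E(\eps)-E(0)$ is therefore at most $C\eps^2$, uniformly in $L$.

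For $t\ge1$ we have $t=y$, and $u$ does not depend on $\eps$. Since $(y/d)^{2m}-1\ge2m(y-d)/y$, this part of $E(\eps)-E(0)$ is at most
\[
-2mA_m\int_1^\infty v(\log y)^2\,(y-\bar d(y))\frac{\mathrm dy}{y^2},
\]
where $\bar d$ is the mean of $d$ over $x$. Let $\eps>0$, $Y=y-\eps\cos x$ and $p=-\eps\sin x$. Always $d\le Y$, so $\bar d\le y$. If $y\le1/(4\eps)$ then $\eps Y\le1/2$. By Taylor's theorem the boundary point with abscissa $x+Yp$ then has height within $Yp^2/4$ of $\eps\cos x+Yp^2$. Hence
\[
d^2\le Y^2\big(p^2+(1-\tfrac34p^2)^2\big)\le Y^2(1-p^2/8)^2,
\]
which gives $y-\bar d\ge\eps^2y/16$. For $L\ge\log(1/\eps)$ we conclude that
\[
E(\eps)\le\frac CL+C\eps^2-\frac{mA_m}8\,\eps^2\log\frac1{4\eps}.
\]
Choose first $\eps\le1/(2m)$ and then $L$ so that $E(\eps)<0$.

In the region $\{z\in\R^N:z_N>\eps\cos z_1\}$ put $f(z)=u(z_1,z_N)\zeta(z'/K)$, where $\zeta\in C_c^\infty(\R^{N-1})$ and $\|\zeta\|_2=1$. As $K\to\infty$,
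\[
K^{1-N}\Big(Q_m(f)-A_m\int|f|^2d^{-2m}\Big)\to E(\eps),
\]
so $f$ violates~\eqref{sharp} for some $K$. It does so in every region which agrees with this one in a sufficiently large ball. Cutting off $\eps\cos z_1$ slowly, we obtain $\varphi_m\in C_c^\infty(\R^{N-1})$ with $|\nabla\varphi_m|\le1/m$, and a ball $U_m$ centred at the origin, with the following properties. The ball contains the part of the graph of $\varphi_m$ lying over its support, and~\eqref{sharp} fails for the order $m$ in any region which agrees with $\{z_N>\varphi_m(z')\}$ in $U_m$.

The failure of~\eqref{sharp} and the gradient bound are unaffected by dilations and horizontal translations. We may thus arrange that the balls $U_m$ are disjoint, lie in a small neighbourhood of the origin and shrink to it. The series $\sum\varphi_m$ then converges in $C^1$, since its terms have disjoint supports and $C^1$ norms tending to zero. Take a smooth bounded connected region which agrees with $\{z_N>0\}$ near the origin, and replace the flat piece of its boundary by the graph of this sum.
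\end{proof}

\begin{thebibliography}{99}
\bibitem{Av1} F. G. Avkhadiev. A geometric description of domains whose Hardy constant is equal to $1/4$. \emph{Izv. Math.} 78 (2014), 855--876.
\bibitem{Av2} F. G. Avkhadiev. Estimates of Hardy-Rellich constants for polyharmonic operators and their generalizations. \emph{Ufa Math. J.} 9:3 (2017), 8--17.
\bibitem{Av3} F. G. Avkhadiev. Rellich inequalities for polyharmonic operators in plane domains. \emph{Sb. Math.} 209 (2018), 292--319.
\bibitem{Ba} G. Barbatis. Improved Rellich inequalities for the polyharmonic operator. \emph{Indiana Univ. Math. J.} 55 (2006), 1401--1422.
\bibitem{Ba2} G. Barbatis. The Hardy constant: a review. arXiv:2311.08017.
\bibitem{BFT2} G. Barbatis, S. Filippas and A. Tertikas. Series expansion for $L^p$ Hardy inequalities. \emph{Indiana Univ. Math. J.} 52 (2003), 171--190.
\bibitem{BFT} G. Barbatis, S. Filippas and A. Tertikas. A unified approach to improved $L^p$ Hardy inequalities with best constants. \emph{Trans. Amer. Math. Soc.} 356 (2004), 2169--2196.
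\bibitem{BT} G. Barbatis and A. Tertikas. On a class of Rellich inequalities. \emph{J. Comput. Appl. Math.} 194 (2006), 156--172.
\bibitem{CR} C. Cazacu and T. Rugin\u a. Sharp second order inequalities with distance function to the boundary and applications to a $p$-biharmonic singular problem. arXiv:2507.02551.
\bibitem{Da} E. B. Davies. Some norm bounds and quadratic form inequalities for Schr\"odinger operators II. \emph{J. Operator Theory} 12 (1984), 177--196.
\bibitem{Fr} T. Friedrich. Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung. \emph{Math. Nachr.} 97 (1980), 117--146.
\bibitem{LLL} R. T. Lewis, J. Li and Y. Li. A geometric characterization of a sharp Hardy inequality. \emph{J. Funct. Anal.} 262 (2012), 3159--3185.
\bibitem{Ow} M. P. Owen. The Hardy-Rellich inequality for polyharmonic operators. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999), 825--839.
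\bibitem{Ps} G. Psaradakis. $L^1$ Hardy inequalities with weights. \emph{J. Geom. Anal.} 23 (2013), 1703--1728.
\end{thebibliography}
\end{document}
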